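\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TL}{\mathrm{TL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{A double commutator and the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a matrix in the spin representation of the Temperley-Lieb algebra whose double commutator generates a semigroup of completely positive multipliers.
This gives a short proof of the Haagerup property for all Temperley-Lieb-Jones standard invariants, a theorem of Popa and Vaes.
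The proof needs neither annular modules nor the representation theory of quantum groups.
\end{abstract}

\maketitle

\section{Introduction and main results}

Approximation properties of a subfactor are defined through Popa's symmetric enveloping inclusion \cite{Po99,Po06}.
Popa and Vaes expressed them in terms of cp-multipliers, which play the role of positive definite functions on the bimodule category \cite{PV}.
They also proved the following result, announced in \cite[Remark 3.5.5]{Po06}.

\begin{theo}\label{theo:main}
Let $\delta\in\{2\cos\frac{\pi}{n},\ n\geqslant 3\}\cup[2,\infty)$.
Then the Temperley-Lieb-Jones standard invariant with loop parameter $\delta$ has the Haagerup property.
\end{theo}

The earlier proofs use the functions $k\mapsto U_k(s)/U_k(\delta)$ for $s$ close to $\delta$, where the $U_k$ are the Chebyshev polynomials.
The difficulty is their complete positivity.
Popa and Vaes take it from the work of De Commer, Freslon and Yamashita on $SU_q(2)$ \cite{DFY}.
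Brothier and Jones \cite{BJ}, and Ghosh and C.~Jones \cite{GJ}, take it from the positivity theorems for annular Temperley-Lieb modules \cite{Jo01,JR}.

The proof below needs no such positivity theorem.
We construct the generator of a semigroup instead.
It comes from a double commutator $x\mapsto[B,[B,x]]$ with a self-adjoint matrix $B$, so the semigroup is automatically completely positive.
One trace computation diagonalizes the generator, and the Chebyshev recursion shows that its eigenvalues $2U_k'(\delta)/U_k(\delta)$ tend to infinity.
Besides basic facts on the Temperley-Lieb-Jones invariant, we quote only the translation of the Haagerup property into cp-multipliers (Proposition \ref{prop:PV}), which holds for every extremal subfactor.

The semigroup itself is known.
For free orthogonal quantum groups it is the heat semigroup \cite{CFK,FHLUZ}, whose complete positivity for general $\delta$ has been deduced from \cite{DFY}, see \cite{Ca}.
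For $O_N^+$, where $\delta=N$ is an integer, Fima and Vergnioux gave an explicit proper cocycle \cite{FV}, and Brannan, Gao and Junge an explicit derivation \cite{BGJ}.
These are the closest constructions to ours.
The general link between proper cocycles and the Haagerup property for subfactors is in \cite[Section 9.6]{PSV}; here Lindblad's finite dimensional argument \cite{Li} is enough.
What we add is the identity of Proposition \ref{prop:key}, which exhibits the generator as a double commutator for all $\delta\geqslant2$.

\section{Preliminaries}

Until the proof of Theorem \ref{theo:main} we assume that $\delta=q+q^{-1}\geqslant 2$, with $q\geqslant1$.

\subsection{The Temperley-Lieb category}\label{sec:TL}

The facts in this subsection are standard, see \cite{Jo83,We,Bi,Jo99}.
Let $\TL(m,n)$ be the span of the non-crossing diagrams with $m$ points at the bottom and $n$ at the top, viewed as morphisms from $m$ to $n$.
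Composition is stacking, with closed loops counting for $\delta$.
The tensor product is juxtaposition and the adjoint is reflection.
We write $1_n$ for the unit of the C$^*$-algebra $\TL_n=\TL(n,n)$.
Closing all the strings of a diagram defines a faithful positive trace $\tau$ on $\TL_n$, with $\tau(1_n)=\delta^n$.
It is spherical: one may close any number of strings on the left and the remaining ones on the right.

Define polynomials by $U_0=1$, $U_1=X$ and $U_{k+1}+U_{k-1}=XU_k$.
The $k$ roots of $U_k$ are $2\cos\frac{j\pi}{k+1}$, $1\leqslant j\leqslant k$.
The Jones-Wenzl projections $f_k\in\TL_k$ satisfy $f_0=1_0$, $f_1=1_1$,
\begin{equation}\label{eq:JW}
f_k\TL_kf_k=\C f_k\quad\text{and}\quad\tau(f_k)=U_k(\delta).
\end{equation}
By Wenzl's recursion, for each $k\geqslant1$ there is $u\in\TL(k-1,k+1)$ with
\begin{equation}\label{eq:fusion}
f_k\ot1_1=f_{k+1}+uu^*\quad\text{and}\quad u^*u=f_{k-1}.
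\end{equation}

Let $\cC_\delta$ be the rigid C$^*$-tensor category obtained from the even objects $0,2,4,\dots$ by adding direct sums and subobjects.
Its irreducible objects are the $f_k$ with $k$ even.
It is the category of $M$-bimodules generated by any subfactor $N\subset M$ whose standard invariant is Temperley-Lieb-Jones with loop parameter $\delta$.

\subsection{Multipliers}\label{sec:mult}

Let $\alpha,\beta$ be objects of a rigid C$^*$-tensor category $\cC$.
Frobenius reciprocity gives $\End(\alpha\ot\beta)=\bigoplus_{\pi\in\Irr(\cC)}W_\pi$, where $W_\pi$ is spanned by the elements $(v\ot1_\beta)(1_\alpha\ot w)$ with $v:\alpha\ot\pi\to\alpha$ and $w:\beta\to\pi\ot\beta$.
Given $\varphi:\Irr(\cC)\to\C$, let $\theta^\varphi_{\alpha,\beta}$ be the linear map on $\End(\alpha\ot\beta)$ which is multiplication by $\varphi(\pi)$ on $W_\pi$.
The function $\varphi$ is a \emph{cp-multiplier} if all the maps $\theta^\varphi_{\alpha,\beta}$ are completely positive \cite[Section 3, in particular Proposition 3.6]{PV}.

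By \eqref{eq:fusion}, every object of $\cC_\delta$ is a subobject of some even $m$.
Passing to subobjects of $\alpha$ and $\beta$ restricts $\theta^\varphi_{\alpha,\beta}$ to a corner.
Hence in $\cC_\delta$ it suffices to test the maps $\theta^\varphi_{m,n}$ on $\TL_{m+n}$, for $m,n$ even.
We write $\varphi(k)$ and $W_k$ when $\pi=f_k$.
Thus $W_k\subset\TL_{m+n}$ is spanned by the elements
\begin{equation}\label{eq:x}
x=(v\ot1_n)(1_m\ot w)=\quad
\begin{tikzpicture}[baseline=1.1cm,scale=.8]
\draw (0,0)--(0,3);\draw (3,0)--(3,3);\draw (1.5,.9)--(1.5,2.1);
\draw[fill=white] (-.3,2.1) rectangle (1.8,2.7);
\draw[fill=white] (1.2,.3) rectangle (3.3,.9);
\draw[fill=white] (1.1,1.18) rectangle (1.9,1.82);
\node at (.75,2.4) {$v$};\node at (2.25,.6) {$w$};\node at (1.5,1.5) {$f_k$};
\node at (-.3,.8) {\scriptsize $m$};\node at (3.3,2.2) {\scriptsize $n$};
\end{tikzpicture}
\end{equation}
where $v=v(1_m\ot f_k)\in\TL(m+k,m)$ and $w=(f_k\ot1_n)w\in\TL(n,k+n)$.

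\subsection{The spin representation}

We recall the matrix representation of Temperley and Lieb \cite{TL}.
Let $H=\C^2$ with orthonormal basis $e_1,e_2$, and put
$$K=\begin{pmatrix}q^{1/2}&0\\0&q^{-1/2}\end{pmatrix},\qquad K_n=K^{\ot n},\qquad
R=q^{-1/2}e_1\ot e_2+q^{1/2}e_2\ot e_1.$$
We have $R^*R=\delta$ and $(R^*\ot1)(1\ot R)=1=(1\ot R^*)(R\ot1)$.
So sending the cup to $R$ and the cap to $R^*$ turns each $x\in\TL(m,n)$ into an operator $H^{\ot m}\to H^{\ot n}$, compatibly with products, tensor products and adjoints.

Let $\Tr$ be the usual non-normalized trace of matrices.
For $z\in M_2(\C)$ we have $R^*(1\ot z)R=\Tr(K^2z)$ and $R^*(z\ot1)R=\Tr(K^{-2}z)$.
Therefore, closing the first $m$ strings of $x$ on the left, or its last $n$ strings on the right, gives respectively
\begin{equation}\label{eq:close}
\lambda_m(x)=(\Tr\ot\id)\big((K_m^2\ot1)x\big),\qquad
\rho_n(x)=(\id\ot\Tr)\big((1\ot K_n^{-2})x\big).
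\end{equation}
In particular $\tau(x)=\Tr(K_n^2x)$ for $x\in\TL_n$.
Since $\tau$ is faithful, so is the representation, and we identify diagrams with their matrices.

\section{A double commutator gives cp-multipliers}

Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Consider the self-adjoint matrices
$$D_n=\sum_{i=1}^n(-1)^{i-1}K_{i-1}\ot\sigma\ot K_{n-i}^{-1}\in\End(H^{\ot n}),\qquad D_0=0.$$
Splitting the sum gives
\begin{equation}\label{eq:split}
D_{m+k}=D_m\ot K_k^{-1}+(-1)^mK_m\ot D_k.
\end{equation}
The next lemma is the well known quantum $\mathfrak{sl}_2$ symmetry of the spin representation \cite{Ji}.
We check it directly.

\begin{lemma}\label{lem:commute}
If $x\in\TL(m,n)$, then $K_nx=xK_m$ and $D_nx=xD_m$.
\end{lemma}

\begin{proof}
We have $K_2R=R$.
We also have $D_2R=0$, because
$$(\sigma\ot K^{-1})R=e_1\ot e_1+e_2\ot e_2=(K\ot\sigma)R.$$
By \eqref{eq:split},
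$$D_{i+2+j}=D_i\ot K_2^{-1}\ot K_j^{-1}+(-1)^iK_i\ot D_2\ot K_j^{-1}+(-1)^iK_i\ot K_2\ot D_j.$$
So the lemma holds for $x=1_i\ot R\ot1_j$.
These diagrams and their adjoints generate all the others.
\end{proof}

Define
$$\psi(k)=\frac{\Tr(D_k^2f_k)}{\tau(f_k)},\qquad k\geqslant0.$$

\begin{prop}\label{prop:key}
Let $m,n$ be even and put $B=D_m\ot K_n^{-1}$.
For any $x\in W_k\subset\TL_{m+n}$ and any $y\in\TL_{m+n}$,
$$\Tr\big([B,y]^*[B,x]\big)=\psi(k)\,\tau(y^*x).$$
\end{prop}

\begin{proof}
By linearity we may take $x$ as in \eqref{eq:x}, and $y=(v_1\ot1_n)(1_m\ot w_1)\in W_l$ of the same form.
Lemma \ref{lem:commute} allows us to move $B$ between $v$ and $w$:
\begin{align*}
Bx&=(v\ot1_n)(D_{m+k}\ot K_n^{-1})(1_m\ot w),\\
xB&=(v\ot1_n)(D_m\ot K_k^{-1}\ot K_n^{-1})(1_m\ot w).
\end{align*}
Subtracting and using \eqref{eq:split}, we get
$$[B,x]=(v\ot1_n)(K_m\ot D_k\ot K_n^{-1})(1_m\ot w),$$
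and similarly for $y$.
By cyclicity of the trace, $\Tr([B,y]^*[B,x])$ is equal to
$$\Tr\big((1_m\ot ww_1^*)(K_m\ot D_l\ot K_n^{-1})(v_1^*v\ot1_n)(K_m\ot D_k\ot K_n^{-1})\big).$$
The first $m$ tensor factors are traced against $K_m^2$ and the last $n$ against $K_n^{-2}$.
By \eqref{eq:close}, this closes the corresponding strings.
So, putting
$$a=\lambda_m(v_1^*v)\in\TL(k,l)\quad\text{and}\quad c=\rho_n(ww_1^*)\in\TL(l,k),$$
and using Lemma \ref{lem:commute} once more, we obtain
$$\Tr\big([B,y]^*[B,x]\big)=\Tr(cD_laD_k)=\Tr(caD_k^2).$$
Closing the same strings in the spherical trace $\tau$ gives
$$\tau(y^*x)=\tau\big((1_m\ot ww_1^*)(v_1^*v\ot1_n)\big)=\tau(ca).$$
Finally $c=f_kc$ and $a=af_k$, so $ca$ is a multiple of $f_k$ by \eqref{eq:JW}.
Hence $\Tr(caD_k^2)=\psi(k)\tau(ca)$.
\end{proof}

\begin{coro}\label{coro:cp}
For every $t\geqslant0$, the function $e^{-t\psi}$ is a cp-multiplier on $\cC_\delta$.
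\end{coro}

\begin{proof}
Keep $m,n,B$ as above and write $A=\TL_{m+n}$.
Define a linear map $E:\End(H^{\ot(m+n)})\to A$ by
$$\tau(yE(z))=\Tr(yz)\quad\text{for all }y\in A.$$
It is $A$-bimodular.
It is positive, because $\Tr(yz)\geqslant0$ when $y,z\geqslant0$, and the same argument applied to matrices shows that it is completely positive.
For $x\in A$ put
$$\Delta(x)=E\big([B,[B,x]]\big)=hx+xh-\Phi(x),$$
where $h=E(B^2)$ is self-adjoint and $\Phi(x)=2E(BxB)$ is completely positive.
Since $B=B^*$, we have $\tau(y^*\Delta(x))=\Tr([B,y]^*[B,x])$.
By Proposition \ref{prop:key}, $\Delta$ is multiplication by $\psi(k)$ on $W_k$.
Thus $\theta_{m,n}^{\varphi}=e^{-t\Delta}$ for $\varphi=e^{-t\psi}$.

We finish as in \cite{Li}.
For $s\geqslant0$ the maps $\Gamma_s(x)=e^{-sh}xe^{-sh}$ and $e^{s\Phi}=\sum_js^j\Phi^j/j!$ are completely positive.
By the Lie product formula on the finite dimensional space $A$, so is
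\[e^{-t\Delta}=\lim_{r\to\infty}\big(\Gamma_{t/r}\circ e^{t\Phi/r}\big)^r.\qedhere\]
\end{proof}

\section{These multipliers give the Haagerup property}

\begin{defi}[\cite{Bo,Po06,PV}]
Let $N\subset M$ be an extremal finite index subfactor, with symmetric enveloping inclusion $T\subset S$.
The subfactor, and its standard invariant, have the \emph{Haagerup property} if the identity of $S$ is the pointwise $\Vert\cdot\Vert_2$-limit of a sequence of normal, unital, trace-preserving, $T$-bimodular completely positive maps whose extensions to $L^2(S)$ belong to the compact ideal space of $\langle S,e_T\rangle$.
\end{defi}

Let $\cC$ be the category of $M$-bimodules generated by $N\subset M$.
As a $T$-bimodule, $L^2(S)$ is the direct sum of the $\pi\ot\overline\pi^{\op}$ for $\pi\in\Irr(\cC)$ \cite[Theorem 4.5]{Po99}.
A normal $T$-bimodular map on $S$ is therefore given by a function on $\Irr(\cC)$, and the definition translates as follows.

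\begin{prop}[{\cite[Sections 3 and 5]{PV}}]\label{prop:PV}
An extremal finite index subfactor has the Haagerup property if and only if its category $\cC$ admits a sequence of cp-multipliers that converges pointwise to $1$ and whose terms all vanish at infinity on $\Irr(\cC)$.
\end{prop}

It remains to see that $\psi$ tends to infinity.

\begin{lemma}\label{lem:proper}
For all $k\geqslant0$ we have $\psi(k)=2U_k'(\delta)/U_k(\delta)\geqslant k/\delta$.
\end{lemma}

\begin{proof}
Put $p_k=\Tr(D_k^2f_k)$, so that $p_0=0$ and $p_1=2$.
Let $k\geqslant1$.
By \eqref{eq:fusion} and Lemma \ref{lem:commute},
$$\Tr\big(D_{k+1}^2(f_k\ot1_1)\big)=p_{k+1}+\Tr(uD_{k-1}^2u^*)=p_{k+1}+p_{k-1}.$$
On the other hand $D_{k+1}=D_k\ot K^{-1}\pm K_k\ot\sigma$.
Since $\Tr(K^{-2})=\delta$, $\Tr(\sigma^2)=2$ and $\Tr(K^{-1}\sigma)=0$, expanding the square gives
$$p_{k+1}+p_{k-1}=\delta p_k+2\Tr(K_k^2f_k)=\delta p_k+2U_k(\delta).$$
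Differentiating $U_{k+1}+U_{k-1}=XU_k$ shows that the numbers $2U_k'(\delta)$ satisfy the same recursion, with the same initial values.
So $p_k=2U_k'(\delta)$.
As in \cite{FHLUZ}, we write the logarithmic derivative as a sum over the roots:
$$\psi(k)=\frac{2U_k'(\delta)}{U_k(\delta)}=\sum_{j=1}^k\frac{2}{\delta-2\cos\frac{j\pi}{k+1}}.$$
Each denominator lies in $(0,2\delta)$, so $\psi(k)\geqslant k/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take a subfactor whose standard invariant is Temperley-Lieb-Jones with loop parameter $\delta$ \cite{Jo83,Po93}.
It is irreducible, hence extremal, so Proposition \ref{prop:PV} applies.

If $\delta<2$, the subfactor has finite depth.
Then $\Irr(\cC)$ is finite and the constant cp-multiplier $1$ vanishes at infinity.

If $\delta\geqslant2$, then $\cC=\cC_\delta$.
The functions $\varphi_j=e^{-\psi/j}$, $j\geqslant1$, converge pointwise to $1$.
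They are cp-multipliers by Corollary \ref{coro:cp}.
They vanish at infinity, since $0<\varphi_j(k)\leqslant e^{-k/(j\delta)}$ by Lemma \ref{lem:proper}.
\end{proof}

\end{document}
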